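# A short proof of succinct greedy routing in the Euclidean plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodrich and Strash proved that every 3-connected planar graph has a greedy embedding in the Euclidean plane whose points have $O(\log n)$-bit coordinates, in a coordinate system that supports distance comparisons. We give a short proof. One formula draws the infinite binary tree so that four rules govern its distances, and one substitution gives short labels to enough of its nodes. The coordinates have $3\lceil\log_2 n\rceil$ bits, and a finite automaton compares Euclidean distances exactly.

## 1. Introduction

A placement of the vertices of a graph in $\mathbb R^2$ is *greedy* if, for all vertices $s\ne t$, some neighbour of $s$ is strictly closer to $t$ than $s$ is.

### Previous results

Papadimitriou and Ratajczak [10] conjectured that every 3-connected planar graph has a greedy placement. Leighton and Moitra [9] and, independently, Angelini, Frati and Grilli [2] proved this. Both proofs use a spanning *Christmas cactus*: a connected graph in which every block is an edge or a cycle, and every vertex lies in at most two blocks.

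Some Christmas cacti force exponential ratios between edge lengths [11], so ordinary grid coordinates for them cannot be short. Goodrich and Strash [6] instead use a *coordinate system*. This is a map from strings to points that may depend on a parameter such as $n$, but not on the strings or points of other vertices. Their main theorem is the following.

> Every $n$-vertex 3-connected planar graph has a greedy placement described by $O(\log n)$ bits per vertex in a coordinate system with parameter $n$. Routing can be done with a comparison rule on these strings, which agrees with Euclidean distance along the route.

I know of no other proof of this theorem. The succinct schemes of Eppstein and Goodrich [3] and of He and Zhang [7] use non-Euclidean distances.

### The result

**Theorem.** There are a seven-symbol alphabet $\Sigma$ and an explicit map $f:\Sigma^*\to\mathbb R^2$ with the following property. Given a 3-connected planar graph $G$ with $n$ vertices, one can compute in polynomial time labels $\lambda(v)\in\Sigma^{\lceil\log_2 n\rceil}$ such that:

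1. The placement $v\mapsto f(\lambda(v))$ is greedy.
2. For all vertices $x,y,t$ with $x\neq y$, a fixed finite automaton reading $\lambda(x),\lambda(y),\lambda(t)$ in parallel decides which of $x,y$ is closer to $t$ in Euclidean distance. Ties do not occur.

The same holds for any graph given together with a spanning Christmas cactus.

This contains the theorem of [6] and is slightly stronger. The map $f$ does not depend on $n$, the constant in the label length is explicit, and comparisons are exact for all triples of vertices.

The main contribution is the proof. The argument in [6] takes a heavy-path decomposition and stretches the graph with dummy edges. It embeds the result level by level, using a geometric lemma of [9] and running estimates of angles and slack. It then removes the dummy edges, designs a potential function for comparisons, and shortens the labels with two families of weight-balanced trees. We need none of these steps. Our geometry does not involve the graph, and the same four rules give both greediness and the comparisons.

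We use one outside result. It is purely graph-theoretic, and [6] also uses it as a black box.

**Fact** (Leighton and Moitra [9], building on Gao and Richter [4]). Every 3-connected planar graph has a spanning Christmas cactus, which can be found in polynomial time.

**Sources of ideas.** Rapidly shrinking nested pieces, and the routes through the cactus, come from [2, 9]. Eppstein and Goodrich [3] use a fixed infinite binary tree as a host in the hyperbolic setting. Polynomial-size universal trees, as in Lemma 3, were constructed by Hrubeš, Wigderson and Yehudayoff [8] and used for labelling by Gawrychowski and Łopuszański [5]. Our proof of that lemma borrows the removal of alternate leaves from parallel tree contraction [1].

### Notation

A *word* is a finite string over $\{1,2\}$, that is, a node of the infinite binary tree. The empty word is $\varnothing$, and juxtaposition of words means concatenation. We write

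- $x\wedge y$ for the longest common prefix of $x$ and $y$;
- $x\sqsubseteq y$ if $x$ is a prefix of $y$, and $x\sqsubset y$ if it is a proper prefix;
- $x<y$ ("$x$ is left of $y$") if $c1\sqsubseteq x$ and $c2\sqsubseteq y$, where $c=x\wedge y$.

Exactly one of $x=y$, $x\sqsubset y$, $y\sqsubset x$, $x<y$, $y<x$ holds. We call it the *relation* of $x$ to $y$.

## 2. Drawing the infinite binary tree

Identify $\mathbb R^2$ with $\mathbb C$. Put $\varepsilon=1/100$ and $L_j=\varepsilon^{j^2}$. For a word $x=x_1\cdots x_m$, define
$$
\theta(x)=\sum_{j=1}^m x_j\,\varepsilon^j,
\qquad
p(x)=\sum_{j=1}^m L_j\,e^{i\theta(x_1\cdots x_j)} .
$$
So at step $j$ we turn by the angle $x_j\varepsilon^j$ and advance by $L_j$. All values of $\theta$ lie in $[0,0.03]$. If $x\sqsubseteq y$ and $|x|=j$, then bounding the tails by geometric series gives
$$
0\le\theta(y)-\theta(x)\le3\varepsilon^{j+1},
\qquad
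|p(y)-p(x)|\le 2L_{j+1}. \tag{1}
$$

Let $d(x,y)$ and $\alpha(x,y)\in(-\pi,\pi]$ be the length and direction of $p(y)-p(x)$. We use the following elementary fact twice.

**(P)** Adding a vector of length at most $r|u|$ to a vector $u\neq0$, where $r<1$, turns $u$ by at most $\arcsin r\le2r$.

**Lemma 1.** Let $c=x\wedge y$ and $j=|c|+1$.

(a) If $x\sqsubset y$, then $L_j\le d(x,y)\le2L_j$ and $\theta(x)\le\alpha(x,y)\le\theta(y)$.

(b) If $x<y$, then $\frac12\varepsilon^jL_j\le d(x,y)\le2\varepsilon^jL_j$. Moreover $\alpha(x,y)=\psi+\frac\pi2$ and $\alpha(y,x)=\psi-\frac\pi2$, where
$$
\theta(x')<\psi<\theta(y')\qquad\text{for all }x'\sqsupseteq c1\text{ and }y'\sqsupseteq c2 .
$$
In particular, $\psi\in[0,0.03]$.

*Proof.* (a) The vector $p(y)-p(x)$ is a sum of vectors with directions in $[\theta(x),\theta(y)]$. They make acute angles with one another, and the first has length $L_j$. This gives the direction and the lower bound. The upper bound is (1).

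(b) We have
$$
p(c2)-p(c1)=2L_j\sin(\varepsilon^j/2)\;e^{i(\theta(c)+1.5\varepsilon^j+\pi/2)} .
$$
The length of this vector is between $0.8\,\varepsilon^jL_j$ and $\varepsilon^jL_j$. By (1), $p(y)-p(x)$ differs from it by at most $4L_{j+1}=4\varepsilon^{2j+1}L_j$, which is at most $5\varepsilon^{j+1}$ times its length. The bounds on $d(x,y)$ follow, and (P) gives
$$
1.4\,\varepsilon^j\le\psi-\theta(c)\le1.6\,\varepsilon^j .
$$
Finally, (1) gives $\theta(x')-\theta(c)\le1.03\,\varepsilon^j$ and $\theta(y')-\theta(c)\ge2\varepsilon^j$. ∎

For $x\neq y$ and $j=|x\wedge y|+1$, put $E(x,y)=j^2$ if one of the words is a prefix of the other, and $E(x,y)=j^2+j$ otherwise. Put $E(x,x)=\infty$. Lemma 1 says that $d(x,y)$ is within a factor 2 of $\varepsilon^{E(x,y)}$.

**Lemma 2 (four rules).** Each of the following conditions implies $d(x,t)<d(y,t)$.

- **R1.** $E(x,t)>E(y,t)$. This holds in particular if $|x\wedge t|>|y\wedge t|$.
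- **R2.** $x\sqsubset y$, and $x$ is not a proper prefix of $t$.
- **R3.** $t<x<y$ or $y<x<t$.
- **R4.** $y<x$ and $t\sqsubset x\wedge y$.

*Proof.* R1 holds because the finite values of $E$ are integers and $2\varepsilon<\frac12$. Its second sentence follows from $j^2+j<(j+1)^2$.

R1 also covers the case $t=x$ of R2. In all remaining cases $t,x,y$ are distinct, and we show that
$$
|\alpha(t,x)-\alpha(x,y)|\le\pi/2 .
$$
The law of cosines then gives $d(y,t)^2\ge d(x,t)^2+d(x,y)^2>d(x,t)^2$.

*R2.* By Lemma 1(a), $\alpha(x,y)\in[\theta(x),\theta(y)]$. There are three possibilities.

- If $t\sqsubset x$, both directions lie in $[0,0.03]$.
- If $t<x$, then $\alpha(t,x)=\psi+\frac\pi2$ with $\psi<\theta(x)\le\alpha(x,y)$.
- If $x<t$, then $\alpha(t,x)=\psi-\frac\pi2$ with $\psi>\theta(y)\ge\alpha(x,y)$.

*R3.* Both directions are within $0.03$ of $\frac\pi2$, or both are within $0.03$ of $-\frac\pi2$.

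*R4.* Let $c=x\wedge y$ and $j=|c|+1\ge2$. By Lemma 1(b), $\alpha(x,y)=\psi-\frac\pi2$ with $\psi>\theta(c1)=\theta(c)+\varepsilon^j$. So it suffices to show that $0\le\alpha(t,x)<\psi$.

By Lemma 1(a), $\alpha(t,x)\ge0$, and $p(c)-p(t)$ has length at least $L_{j-1}$ and direction in $[0,\theta(c)]$. By (1), $|p(x)-p(c)|\le2L_j=2\varepsilon^{2j-1}L_{j-1}$. Hence (P) gives
$$
\alpha(t,x)\le\theta(c)+4\varepsilon^{2j-1}<\theta(c)+\varepsilon^j<\psi. \qquad\blacksquare
$$

## 3. Short labels for long words

Our alphabet consists of seven words, each regarded as one symbol:
$$
\Sigma=\{\varnothing,\ 1,\ 2,\ 21,\ 22,\ 211,\ 212\}.
$$
Let $\varphi$ be the substitution that replaces each letter $a$ of a word by $212a$. A label $(\sigma_1,\dots,\sigma_k)\in\Sigma^k$ denotes the word defined by
$$
W()=\varnothing,\qquad
W(\sigma_1,\dots,\sigma_k)=\varphi\big(W(\sigma_1,\dots,\sigma_{k-1})\big)\,\sigma_k .
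$$
**The coordinate system is $f=p\circ W$.**

In a *full binary tree*, every non-leaf has a left child (child 1) and a right child (child 2). A map $w$ from its nodes to words is *faithful* if $w(v)a\sqsubseteq w(u)$ whenever $u$ is child $a$ of $v$. A faithful map turns "proper ancestor of" into $\sqsubset$ and "left of" into $<$. It therefore preserves the relation of every pair of nodes.

**Lemma 3.** Every full binary tree $B$ with at most $2^k$ leaves has a labelling $\lambda:B\to\Sigma^k$ such that $w=W\circ\lambda$ is faithful.

*Proof.* We use induction on $k$. If $k=0$, then $B$ is a single node.

For $k\ge1$, delete the second, fourth, sixth, … leaves in left-to-right order. No two of them are siblings, so the parent of each deleted leaf keeps exactly one child. Splice out these parents. The result is a full binary tree $B'$ with at most $2^{k-1}$ leaves. Label it inductively by $\lambda'$, and put $w'=W\circ\lambda'$.

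The *group* of a node $v\in B'$ consists of $v$, the maximal path of spliced nodes directly above $v$ in $B$, and the deleted leaves hanging from this path. The groups partition $B$. The leaves hanging on one side of the path are consecutive leaves of $B$, so there is at most one on each side.

Hence a group has one of five shapes, determined by the route from its top to $v$. The table gives, for each shape, a faithful map $\sigma$ from the group into $\Sigma$ with $\sigma(v)=212$.

| Route to $v$ | Spliced nodes, from the top | Their deleted leaves | $v$ |
|---|---|---|---|
| $\varnothing$ | none | none | $212$ |
| $1$ | $2$ | $22$ | $212$ |
| $2$ | $\varnothing$ | $1$ | $212$ |
| $12$ | $2,\ 21$ | $22,\ 211$ | $212$ |
| $21$ | $\varnothing,\ 2$ | $1,\ 22$ | $212$ |

For $u$ in the group of $v$, let $\lambda(u)$ be $\lambda'(v)$ followed by the symbol $\sigma(u)$. Then $w(u)=\varphi(w'(v))\,\sigma(u)$, so $w$ is faithful on edges inside a group.

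Any other edge joins a node $v\in B'$ to a child $u$, say child $a$. Then $u$ lies in the group of the node $v'$ that is child $a$ of $v$ in $B'$, and
$$
w(v)\,a=\varphi(w'(v))\,212a=\varphi\big(w'(v)a\big)\sqsubseteq\varphi(w'(v'))\sqsubseteq w(u). \qquad\blacksquare
$$

**Lemma 4.** A finite-state machine reading two labels of equal length can determine the relation of the words $x,y$ that they denote. As it reads, it can output the base-4 digits of $|x\wedge y|$, most significant first.

*Proof.* The state is the relation of the words denoted so far, initially equality. Suppose the next symbols $\sigma,\tau$ turn $x',y'$ into $x=\varphi(x')\sigma$ and $y=\varphi(y')\tau$. Then $|x\wedge y|=4|x'\wedge y'|+r$, where, up to symmetry:

- If $x'<y'$, then $x<y$ and $r=3$.
- If $x'=y'$, then $x$ relates to $y$ as $\sigma$ does to $\tau$, and $r=|\sigma\wedge\tau|$.
- If $x'\sqsubset y'$, then $y$ properly extends $\varphi(x')212$. Since $|\sigma|\le3$, $x$ relates to $y$ as $\sigma$ does to $2121$, and $r=|\sigma\wedge212|$. ∎

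## 4. Proof of the theorem

### The labels

Assume $n\ge2$. Take a spanning Christmas cactus of $G$, and root it at a vertex that is not a cut vertex of the cactus. In each block, let $v$ be the vertex nearest the root. Make the other vertices of the block, in their order around it, the children of $v$. Each vertex receives children from at most one block. We obtain an ordered tree $T$ on $V(G)$ with the following property.

**(A)** In $G$, each vertex is adjacent to its first and last child, and consecutive siblings are adjacent.

Now make $T$ binary. Give each non-leaf $v$ a new leaf as child 1. Under child 2, put any full binary tree whose leaves are the former children of $v$, in order. These former children keep their own subtrees.

The resulting full binary tree $B$ has exactly $n$ leaves, one for each vertex of $T$. The ancestor and left-right relations among the vertices of $G$ are the same in $B$ as in $T$.

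Apply Lemma 3 with $k=\lceil\log_2n\rceil$. This gives the labels, and all steps take polynomial time. From now on, identify each vertex $v$ with its word $W(\lambda(v))$, so that it is placed at $p(v)$. On vertices, $\sqsubset$ means "proper ancestor in $T$" and $<$ means "left of in $T$". By the construction of $B$:

**(B)** If $u,v$ are vertices and $u\sqsubset v$, then $u2\sqsubseteq v$.

### The placement is greedy

Let $s\ne t$ be vertices. Parents, children and siblings refer to $T$. In each case below, (A) supplies a neighbour $x$ of $s$, and we apply Lemma 2 with $y=s$.

If $s\sqsubset t$, let $x$ be the first child of $s$. By (B), both $x$ and $t$ extend $s2$, so R1 applies.

Otherwise $s$ is not the root. Look to the left if $t<s$, and look to the right if $s<t$ or $t\sqsubset s$.

*Suppose $s$ has no sibling on that side.* Then $s$ is a first or last child. Let $x$ be its parent. If $t$ were a proper descendant of $x$, it would lie in the subtree of a sibling on that side. So it is not, and R2 applies.

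*Suppose $s$ has a sibling on that side.* Let $x$ be the nearest one.

- If $x\sqsubseteq t$, then $|x\wedge t|=|x|>|s\wedge t|$, and R1 applies.
- If $t\sqsubset s$, then $s<x$, and both extend $t2$ by (B). So R4 applies.
- Otherwise $t$ is on the same side of $s$ as $x$, and is neither an ancestor nor a descendant of $x$. No vertex lies strictly between consecutive siblings, so $t<x<s$ or $s<x<t$. So R3 applies.

This proves part 1.

### The rules decide every comparison

Let $x,y,t$ be vertices with $x\ne y$. If $E(x,t)\ne E(y,t)$, then R1 decides which of $x,y$ is closer to $t$.

Suppose that $E(x,t)=E(y,t)$. Then $x\wedge t=y\wedge t$, and by the definition of $E$ one of the following holds.

- The vertices $x$ and $y$ are both left of $t$, or both right of $t$. Then R2 decides if one is a prefix of the other, and R3 decides otherwise.
- Both are proper descendants of $t$, so $t\sqsubset x\wedge y$ by (B). Then R2 decides if one is a prefix of the other, and R4 decides otherwise.

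They cannot both be prefixes of $t$, since then $x=x\wedge t=y\wedge t=y$.

Thus there are no ties. The outcome depends only on the three pairwise relations among $x,y,t$ and on how $|x\wedge t|$ compares with $|y\wedge t|$. A finite automaton finds these by running three copies of the machine in Lemma 4 and recording the first difference between the two relevant digit streams. This proves part 2. ∎
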